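# Ultra-peripheral collisions of nuclei in extensive air showers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon-mediated collisions with the air are known to modify proton showers by about 1%. We extend this result to primaries of any mass number $A$. At $10^9$ GeV per nucleon, photoabsorption adds 15% to the iron–air cross section, compared with 1% for protons. We include these collisions in the wounded-nucleon description of the shower and obtain the mean and the variance of any additive observable, for an arbitrary fragmentation law and to all orders in the electromagnetic rates. Average profiles receive the same relative correction as in a nucleon shower of energy $E/A$, so the 1% result holds for all nuclei. Fluctuations receive an additional correction, absent for protons, because photons separate nucleons that would otherwise have interacted together. We estimate that the dispersion of $X_{\max}$ decreases by 1.4% for helium, 1.8% for nitrogen and 2.6% for iron. The value for iron varies between 1.2% and 4.2% with the final state assumed.

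## 1 Introduction

The mass of an ultra-high energy cosmic ray must be inferred from the extensive air shower (EAS) that it starts. The main observables are the average depth of the shower maximum, $\langle X_{\max}\rangle$, and its dispersion $\Delta X_{\max}$ [1]. Their measured values indicate that much of the flux above a few $10^9$ GeV consists of nuclei [1, 2]. Since the inference depends on simulations, any process that these omit should be assessed for nuclei as well as for protons.

Masip, Rosario and Sciutto [3] studied one such class of processes, the ultra-peripheral electromagnetic (EM) collisions of protons, pions and kaons with the air. They added them to AIRES and simulated proton primaries of $10^{9-11}$ GeV. They found that $\langle X_{\max}\rangle$ drops by about 1 g/cm², while $\Delta X_{\max}$ and the muon-to-EM ratio drop by about 1%. To our knowledge, the corresponding corrections for nuclear primaries have not been calculated.

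They could be different. A nucleus that absorbs a photon from the field of an air atom breaks up,

$$
A+\text{air}\to (A-\ell)+\ell\ \text{nucleons}+\text{mesons}+\text{air}, \tag{1.1}
$$

a process familiar from heavy-ion accelerators [4, 5]. Even if the photon strikes a single nucleon, it changes the later history of several others.

For hadronic collisions, the role of fragmentation was established in [6, 7]. It leaves the average shower unchanged, but in simulations of iron it can change $\Delta X_{\max}$ by up to a factor of two (see also [8]). Analytic variances have been given for simple breakup patterns, such as one cluster accompanied by free nucleons [9].

Here we first estimate the cross sections for (1.1). We then derive a formula for the variance that holds for every breakup pattern, together with an exact expression for its change when EM collisions are added. Our aim is to obtain the corrections for any $A$ from those for a nucleon and from properties of the unmodified shower, with no new simulation.

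## 2 Photodisintegration and diffractive collisions

Consider a nucleus with Lorentz factor $\gamma$. In its rest frame an air atom of atomic number $Z$ is a source of equivalent photons of energy $\omega$. We describe the atomic screening with a Yukawa potential of range $a=111.7\,Z^{-1/3}/m_e\simeq2.23\times10^4$ fm [10]. The transverse field in momentum space is then proportional to $\mathbf k_T/(k_T^2+\omega^2/\gamma^2+a^{-2})$. Therefore the usual flux outside an impact parameter $b$ [4] applies with a modified argument:

$$
\omega\frac{dN_\gamma}{d\omega}=\frac{2\alpha Z^2}{\pi}\left[\xi K_0K_1-\frac{\xi^2}{2}\left(K_1^2-K_0^2\right)\right],\qquad \xi=b\sqrt{\frac{\omega^2}{\gamma^2}+\frac1{a^2}}, \tag{2.1}
$$

where $K_i=K_i(\xi)$. For small $\xi$ the bracket is $\ln(0.68/\xi)$. We keep the larger term under the square root, include the atomic electrons through $Z^2\to Z(Z+1)$, and take $\pi b^2=\sigma_{\rm had}$, the hadronic cross section of the projectile in air. With $\omega_a=\gamma/a$ this gives

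$$
\omega\frac{dN_\gamma}{d\omega}\simeq C\times\begin{cases}\Lambda, & \omega<\omega_a,\\ \Lambda-\ln(\omega/\omega_a), & \omega_a<\omega<\omega_ae^{\Lambda},\end{cases} \tag{2.2}
$$

where $\Lambda=\ln(0.68\,a/b)$ and $C=(2\alpha/\pi)\langle Z(Z+1)\rangle_{\rm air}=0.282$.

Below the pion threshold the photon mostly excites the giant dipole resonance, which typically decays by emitting one nucleon. The photodisintegration cross section is

$$
\sigma_{\rm dis}=C\Lambda\,\sigma_{-1},\qquad \sigma_{-1}=\int_0^{m_\pi}\frac{d\omega}{\omega}\,\sigma_{\gamma A}. \tag{2.3}
$$

For iron, the dipole sum rule (836 MeV mb) and a resonance energy of 19 MeV give $\sigma_{-1}\simeq44$ mb [11]. We round this to 50 mb to allow for absorption above the resonance.

Above the threshold we have the collisions called diffractive in [3]. Up to $\omega=2$ GeV the photoabsorption cross section is proportional to $A$ [12], with $I_R=\int\sigma_{\gamma p}\,d\omega/\omega\simeq0.6$ mb per nucleon. At higher energies we use the fit [3, 13]

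$$
\sigma_{\gamma p}=\left(0.069\,s^{\eta}+0.129\,s^{-0.4525}\right)\text{mb},\qquad \eta=0.0808, \tag{2.4}
$$

with $s\simeq2m_p\omega$ in GeV², and we model shadowing by $\sigma_{\gamma A}=A^{0.91}\sigma_{\gamma p}$. At the energies of interest only the first term of (2.4) matters above $\omega_a$. Integration over (2.2) then yields

$$
\sigma_{\rm diff}=C\left[A\,\Lambda I_R+A^{0.91}\left(\Lambda I_C+\sigma_a\,\frac{e^{\eta\Lambda}-1-\eta\Lambda}{\eta^2}\right)\right]. \tag{2.5}
$$

Here $I_C=\int_{2\,\rm GeV}^{\omega_a}\sigma_{\gamma p}\,d\omega/\omega$, and $\sigma_a$ is the first term of (2.4) at $\omega_a$.

We will give all numbers at $E/A=10^9$ GeV, where $\omega_a=9.4$ TeV, $I_C=1.085$ mb and $\sigma_a=0.152$ mb. The hadronic interaction length of a nucleon is $\lambda=45.5$ g/cm² [3], corresponding to $\sigma_1=530$ mb. Table 1 shows the results. For a proton we find 5.7 mb, within 10% of the 6.3 mb implied by Table 1 of [3].

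| | $\sigma_{\rm had}$ | $\sigma_{-1}$ | $\Lambda$ | $\sigma_{\rm dis}$ | $\sigma_{\rm diff}$ | $(\sigma_{\rm dis}+\sigma_{\rm diff})/\sigma_{\rm had}$ |
|---|---|---|---|---|---|---|
| p | 530 | – | 8.22 | – | 5.7 | 1.1% |
| He | 800 | 2.5 | 8.01 | 5.6 | 20 | 3.2% |
| N | 1200 | 10 | 7.81 | 22 | 63 | 7.1% |
| Fe | 2200 | 50 | 7.50 | 106 | 219 | 15% |

**Table 1.** Cross sections in mb at $10^9$ GeV per nucleon. The nuclear values of $\sigma_{\rm had}$ and $\sigma_{-1}$ are rounded inputs.

The radiative emissions of the nucleus itself can be neglected. For a projectile of charge $Z_A$ and mass $M$, the fractional energy loss scales roughly as $Z_A^2/M$ for pair production and photonuclear collisions, and as $Z_A^4/M^2$ for bremsstrahlung. Form factors reduce it further. Iron has $Z_A^2m_\mu/M=1.4$, so it radiates at most about twice the fraction radiated by a muon, a few $10^{-6}$ per g/cm² [14]. Over a depth $\lambda$ the loss is below $10^{-3}$.

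## 3 Wounded nucleons and nuclear breakup

Let us specify the model of the shower. At slant depth $X$, the surviving part of the primary consists of fragments $F$ of mass number $A_F$, free nucleons included. All of them keep the initial Lorentz factor. They propagate independently, with constant collision rates $\Gamma_F^k$, where $k=h$ denotes hadronic and $k=e$ EM collisions.

A collision *wounds* $w\ge0$ nucleons, which produce secondaries, and leaves the others in lighter fragments. Photodisintegration has $w=0$. We impose no particular fragmentation law, and we do not distinguish proton from neutron showers. The rates for a free nucleon are $\mu_h=1/\lambda$ and $\mu_e=\epsilon/\lambda$, with sum $\mu$. Table 1 gives $\epsilon=1.08\%$. As in [3], showers with and without EM collisions will be called *modified* and *standard*.

Let $O$ be an additive observable, such as the number of muons or the EM energy at a given depth. Then $O=\sum_jG_j$, where $G_j$ comes from the whole cascade of the nucleons wounded in collision $j$. In a modified shower $G_j$ includes the EM collisions of all the secondaries. We denote by $g_k(X)$ the mean of $G$ for a free nucleon that collides at $X$, and assume

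$$
\Gamma_F^k\langle w\rangle_k=A_F\,\mu_k,\qquad \Gamma_F^k\langle G\rangle_k=A_F\,\mu_k\,g_k(X). \tag{3.1}
$$

For $k=h$ these are the usual wounded-nucleon relations [6, 8, 15]. For $k=e$ they state that every nucleon sees the same photon flux. They are compatible with Glauber shadowing, which lowers $\Gamma^e_F$ and raises $\langle w\rangle_e$ by the same factor. We also assume that $\langle G^2\rangle$ grows at most as a power of $X$.

By (3.1), the number $u(X)$ of unwounded nucleons has mean $\langle u\rangle=Ae^{-\mu X}$, so all the integrals below converge. A free nucleon that has survived to $X$ contributes to $O$, on average,

$$
m(X)=\int_X^\infty dt\;e^{-\mu(t-X)}\sum_k\mu_k\,g_k(t). \tag{3.2}
$$

Defining $J_k=g_k-m$ and differentiating, we have

$$
m'+\mu_hJ_h+\mu_eJ_e=0. \tag{3.3}
$$

We now follow, in each shower, the quantity

$$
M(X)=\sum_{X_j\le X}G_j+u(X)\,m(X). \tag{3.4}
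$$

It starts at $A\,m(0)$ and ends at $O$. Between collisions it changes at the rate $u\,m'$, and in a collision it jumps by $G-wm$. For any history up to $X$, its mean rate of change is

$$
u\,m'+\sum_{F,k}\Gamma_F^k\langle G-wm\rangle_k=u\left(m'+\mu_hJ_h+\mu_eJ_e\right)=0, \tag{3.5}
$$

where the sum runs over the fragments present. Hence

$$
\langle O\rangle_{A,\,E}=A\,\langle O\rangle_{1,\,E/A}. \tag{3.6}
$$

For standard showers this is the superposition theorem [6, 7]. Since it also holds for modified showers, the relative EM correction to any average profile is independent of $A$ at fixed $E/A$. In particular, $\sigma_{\rm dis}$ drops out.

This conclusion is stable under violations of (3.1) for $k=e$. These arise from the larger cut in $b$, which is a 12% effect for iron, and from the reabsorption of slow pions [12]. Suppose that both right-hand sides are multiplied by $1-\zeta_F$, with $0\le\zeta_F\le\zeta\le1$. The rate (3.5) becomes $-\mu_eJ_e\sum_FA_F\zeta_F$, and $\langle u\rangle\le Ae^{-X/\lambda}$. It follows that

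$$
\left|\langle O\rangle_A-A\langle O\rangle_1\right|\le A\,\zeta\,\epsilon\,\sup_X|J_e|. \tag{3.7}
$$

The deviation is thus controlled by the nucleon parameter $\epsilon$, however large the EM cross section of the nucleus may be.

We turn to the fluctuations, again assuming (3.1). A jump $\delta=G-wm$ changes $M^2$ by $2M\delta+\delta^2$. In the mean rate of change of $M^2$, the terms proportional to $M$ cancel by (3.5). Integrating the remaining term over $X$ gives

$$
{\rm Var}\,O=\Big\langle\sum_j\big(G_j-w_j\,m(X_j)\big)^2\Big\rangle. \tag{3.8}
$$

From here on we take the wounded nucleons to start independent nucleon cascades, as in the semi-superposition model [6] used by SIBYLL [16]. Then $G-wm$ is a sum of $w$ independent terms, each with mean $J_k$ and some mean square $v_k$. Its own mean square is $w\,v_k+w(w-1)J_k^2$. By (3.1), the first term contributes

$$
A\int_0^\infty dX\,e^{-\mu X}\sum_k\mu_kv_k
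$$

to (3.8). This is $A$ times the complete result for $A=1$. We obtain

$$
\boxed{\;{\rm Var}\,O_A=A\,{\rm Var}\,O_1+\Big\langle\sum_jw_j(w_j-1)\,J_{k_j}^2(X_j)\Big\rangle.\;} \tag{3.9}
$$

Applied to the sum of two observables, this also gives their covariance. The whole excess over $A$ independent showers comes from pairs of nucleons wounded in the same collision. The argument uses the standard variance identity for martingales. It has a two-particle precedent in the shock model of Marshall and Olkin [17], where the correlation of two exponential lifetimes equals the probability that they coincide.

We must next find how EM collisions change the number of such pairs. Let

$$
V_F=\Big\langle\sum_jw_j(w_j-1)\Big\rangle \tag{3.10}
$$

for a standard shower started by $F$, and let $V_F^{\rm mod}$ be the same average for a modified one. Separating the first collision, with outgoing fragments $F'$, we have

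$$
V_F=\Big\langle w(w-1)+\sum_{F'}V_{F'}\Big\rangle_h,\qquad V_1=0. \tag{3.11}
$$

We define the rate $S_F$ at which pairs are wounded and the mean loss $D_F$ in an EM collision:

$$
S_F=\sum_k\Gamma_F^k\langle w(w-1)\rangle_k,\qquad D_F=V_F-\Big\langle w(w-1)+\sum_{F'}V_{F'}\Big\rangle_e. \tag{3.12}
$$

Let $T_F$ be the mean total depth crossed by fragments of type $F$ in the modified shower. Then $V_A^{\rm mod}=\sum_FT_FS_F$.

Now consider the sum of the *standard* values $V_F$ over the fragments present in the *modified* shower. It goes from $V_A$ to zero. By (3.11) and (3.12), each fragment lowers it at the mean rate $S_F+\Gamma_F^eD_F$. Therefore

$$
V_A=\sum_FT_F\left(S_F+\Gamma_F^eD_F\right).
$$

Dividing the two expressions, we find

$$
\boxed{\;V_A^{\rm mod}=\frac{V_A}{1+\bar x},\qquad \bar x=\frac{\sum_FT_FS_F\,x_F}{\sum_FT_FS_F},\qquad x_F=\frac{\Gamma_F^eD_F}{S_F}.\;} \tag{3.13}
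$$

Free nucleons do not contribute to these sums, and we take $S_F>0$ for all other fragments. No expansion in the EM rates has been made. The weights are positive, so $\bar x$ lies between the smallest and the largest $x_F$.

The lower limit can be improved without solving for the $T_F$. Since $\sum_FT_FA_F=\int\langle u\rangle\,dX=A/\mu$, the numbers $\nu_F=\mu T_FA_F/A$, free nucleons included, add up to one. Set $z_F=(S_F/A_F)/(S_A/A)$. Then $z_A=1$ and

$$
\nu_A=\frac{\mu}{\Gamma_A^h+\Gamma_A^e},\qquad \bar z\equiv\sum_F\nu_Fz_F=\frac{\mu V_A^{\rm mod}}{S_A},\qquad \bar x=\frac1{\bar z}\sum_F\nu_Fz_Fx_F. \tag{3.14}
$$

The Cauchy–Schwarz inequality gives $\sum_{F\ne A}\nu_Fz_F^2\ge(\bar z-\nu_A)^2/(1-\nu_A)$. Consequently, if the composite fragments satisfy $0\le z_Fx_A\le x_F\le x_A$, then

$$
c_A\,x_A\le\bar x\le x_A,\qquad c_A=\frac1{\bar z}\left[\nu_A+\frac{(\bar z-\nu_A)^2}{1-\nu_A}\right]. \tag{3.15}
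$$

## 4 Helium, nitrogen and iron showers

The depth of the maximum is not additive, but it becomes so at first order in the fluctuations. Let $N(X)$ be the profile of one shower and $A\bar N(X)$ its mean, with maximum at $X_*$. By (3.6), $\bar N$ is the mean profile of a nucleon shower. Expanding $N'(X_{\max})=0$ we get

$$
X_{\max}-X_*\simeq-\frac{N'(X_*)}{A\,\bar N''(X_*)}\equiv O. \tag{4.1}
$$

The expansion parameter is $\Delta X_{\max}/L$, where $L\simeq230$ g/cm² is the width of the profile. It is 0.1 for iron and 0.3 for protons.

Let us discuss the averages first. At this order $\langle X_{\max}\rangle=X_*$ for every $A$. The shift of $-1.2\pm0.3$ g/cm² found in [3] for $10^9$ GeV protons then applies to any nucleus with that energy per nucleon, for example to iron of $5.6\times10^{10}$ GeV. The corrections of about 1% to the mean muon and EM profiles carry over directly by (3.6). In both cases the secondaries are treated as in [3].

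For the dispersion we need $J_k$. We neglect the small dependence of the profile on the air density, so that a nucleon surviving to $X$ gives the mean profile displaced by $X$. Then

$$
m(X)=-\frac{\bar N'(X_*-X)}{A\bar N''(X_*)},\qquad m'=\frac{\rho}{A},\qquad \rho(X)=\frac{\bar N''(X_*-X)}{\bar N''(X_*)}. \tag{4.2}
$$

For a Gaisser–Hillas profile with asymmetry $R\simeq0.25$ [18], and with $y=-X/L$,

$$
\rho=(1-y^2)\,(1+Ry)^{1/R^2-2}\,e^{-y/R}. \tag{4.3}
$$

This stays within 5% of unity for $X<80$ g/cm², where most of the pairs are wounded, and we set $\rho=1$. (For the energy-weighted mean depth of the shower, $\rho=1$ identically and the expansion (4.1) is not needed.)

We write $J_e=-\kappa\lambda/A$, so that $\kappa\lambda$ is the mean advance of a nucleon shower caused by one photoabsorption. Equation (3.3) then fixes

$$
J_h=-\frac{\lambda}{A}\,(1-\epsilon\kappa).
$$

We will vary $\kappa$ between 0, for a collision with no effect, and 1, for a collision as effective as a hadronic one. The correction (3.7) to $\langle X_{\max}\rangle$ is then of order $\zeta\epsilon\lambda\simeq0.5\,\zeta$ g/cm² at most.

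Photons seldom wound more than two nucleons, and they account for only about $10^{-3}$ of $S_A$ or less. We neglect these pairs. Writing $\Delta_A$ for $\Delta X_{\max}$, Eq. (3.9) gives for standard showers

$$
(\Delta_A^{\rm st})^2=\frac{(\Delta_1^{\rm st})^2}{A}+\left(1-\frac1A\right)p\,\lambda^2,\qquad p=\frac{V_A}{A(A-1)}. \tag{4.4}
$$

Here $p$ is the probability that two nucleons chosen at random are wounded together. For modified showers, (3.9) and (3.13) give

$$
\boxed{\;(\Delta_A^{\rm mod})^2=\frac{(\Delta_1^{\rm mod})^2}{A}+\frac{(1-\epsilon\kappa)^2}{1+\bar x}\left[(\Delta_A^{\rm st})^2-\frac{(\Delta_1^{\rm st})^2}{A}\right].\;} \tag{4.5}
$$

For $A=1$ only the first term survives, and it is the quantity simulated in [3]. To first order in the corrections,

$$
\frac{\delta\Delta_A}{\Delta_A}=(1-f)\,\frac{\delta\Delta_1}{\Delta_1}-f\left(\epsilon\kappa+\frac{\bar x}{2}\right),\qquad f=1-\frac{(\Delta_1^{\rm st})^2}{A\,(\Delta_A^{\rm st})^2}. \tag{4.6}
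$$

It remains to estimate $x_A$, which requires $S_A$, $V_A$ and $D_A$.

For $S_A$ we use the Glauber picture. At impact parameter $b$, each nucleon is wounded independently with a probability $P(b)$ such that $\int P\,d^2b=\sigma_1$. Hence $S_A=A(A-1)\,q/\lambda$, with

$$
q=\frac{1}{\sigma_1}\int P^2\,d^2b\simeq\frac{\sigma_1}{2\pi\left(B+2r_A^2/3\right)}. \tag{4.7}
$$

The last step takes a Gaussian $P$. The rms radius of the nucleus is $r_A$, and $B$ is the mean square impact parameter in nucleon–air collisions. A black disk has $B=8.4$ fm², and we use 11 fm² to allow for a diffuse edge.

We can check (4.4) and (4.7) in two limits for iron, using $\Delta_1^{\rm st}=67.3$ g/cm² [3]. If the first collision frees all the spectators, then $p=q\,\sigma_1/\sigma_{\rm had}=0.10$ and $\Delta_A^{\rm st}=17$ g/cm². If the spectators always stay together and $q$ is held fixed, a pair is wounded jointly at the rate $q/\lambda$ and singly at the rate $2(1-q)/\lambda$. In that case $p=q/(2-q)=0.27$ and $\Delta_A^{\rm st}=25$ g/cm², a value that the growth of $q$ in lighter fragments would raise somewhat. These limits enclose the dispersion usually found in simulations of iron.

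For $V_A$ we invert (4.4). We take as inputs $\Delta_A^{\rm st}=43$, 31 and 23 g/cm² for He, N and Fe, rounded values typical of current generators. This gives $V_A=5.5$, 60 and 680, approximately proportional to $A^{1.8}$.

For $D_A$ we suppose that the photon leaves one remnant of mass $A-\ell$. Then $D_A/V_A\simeq d(\ell)\equiv1-(1-\ell/A)^{1.8}$, and

$$
x_A=\frac pq\,\frac{\sigma_{\rm br}}{\sigma_1},\qquad \sigma_{\rm br}=\sigma_{\rm dis}\,d(1)+\sigma_{\rm diff}\,d(\ell). \tag{4.8}
$$

The mass loss $\ell$ in a diffractive collision is the least certain input. A struck nucleon leaves an excitation energy of about $17\,(A-1)^{1/3}$ MeV [12], or 65 MeV in iron. At 12 MeV per evaporated nucleon, about six nucleons are lost, including the struck one. The shadowing in (2.5) corresponds to 1.3 struck nucleons per collision, so we take $\ell=8\pm3$. For nitrogen and helium we take $4\pm1$ and $2\pm1$. These are about one unit below the same estimate, since part of the emitted mass remains bound in light clusters.

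The results are collected in Table 2. We evaluate $c_A$ at lowest order, with $\nu_A=\sigma_1/\sigma_{\rm had}$ and $\bar z=p/q$. The condition for (3.15) holds comfortably for the nuclei listed, and we assume it for the other masses. With an iron primary, for instance, $x_F/x_A=0.62$ and $z_F=0.32$ for nitrogen, while for helium they are 0.39 and 0.09. For the nucleon term we use $\delta\Delta_1/\Delta_1=-1.2\%$, the average over the three energies in Table 2 of [3].

| | He | N | Fe |
|---|---|---|---|
| $r_A$ [fm] | 1.5 | 2.4 | 3.7 |
| $q$ | 0.67 | 0.57 | 0.42 |
| $p$ | 0.46 | 0.33 | 0.22 |
| $f$ | 0.39 | 0.66 | 0.85 |
| $\sigma_{\rm br}$ [mb] | 17 | 31 | 56 |
| $x_A$ | 2.2% | 3.5% | 5.6% |
| $c_A$ | 0.97 | 0.82 | 0.66 |
| **Reduction of $\Delta X_{\max}$** | **1.4%** | **1.8%** | **2.6%** |
| Range | 1.0–1.7% | 1.1–2.5% | 1.2–4.2% |

**Table 2.** Effect of EM collisions at $10^9$ GeV per nucleon. Central values use $\kappa=1/2$ and the midpoint of (3.15). The ranges combine the extreme values of $\ell$, $\kappa$ and $\bar x$.

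The ranges are not confidence intervals. They leave out the uncertainty in the other inputs, which we put at roughly 30% of $x_A$, and the statistical error of [3]. The latter matters little for iron, where a change of 0.5 percentage points in $\delta\Delta_1/\Delta_1$ moves the result by less than 0.1 points.

For iron, three quarters of the reduction come from the breakup term $\bar x$. Its size cannot be read off the cross section alone. The same 325 mb would give $x_A=1\%$ if every photon removed a single nucleon, and $x_A=32\%$ if every photon destroyed the nucleus.

## 5 Summary and discussion

We have extended the ultra-peripheral corrections of [3] from protons to all nuclear primaries. The EM cross section grows from 1% of the hadronic one for a proton to 15% for iron. Nevertheless, the correction to the average shower depends only on the energy per nucleon, so the stability found for the mean profiles of protons holds for any composition.

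The correction to the fluctuations does depend on the mass. Equation (3.9) shows that the excess variance of a nuclear shower counts the pairs of nucleons wounded together. Equation (3.13) gives the number of pairs that EM collisions remove. Both are exact in the semi-superposition model, for any fragmentation law. They can also be used to assess other changes in the treatment of the spectators.

The application to $X_{\max}$ is approximate. It relies on the expansion (4.1), on the nucleon results of [3] and on rounded nuclear inputs, and we have not tested it against a full simulation. It indicates that $\Delta X_{\max}$ for iron decreases by about 2.6%, twice the relative effect for protons. This amounts to 0.6 g/cm², still below the experimental sensitivity. In relative terms, however, it is comparable to the 1.5 g/cm² uncertainty in the proton dispersion that follows from the difference between the TOTEM and ATLAS cross sections [8].

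A simulator that includes these collisions should therefore describe the decay of the nuclear remnant after meson photoproduction. Keeping only the giant resonance, or removing only the struck nucleon, would miss most of the effect for iron.
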